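\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\curve}{\mathcal{C}}
\newcommand{\cost}{\textsc{cost}}
\newcommand{\bare}{\operatorname{bare}}

\title{A short proof of the amortized bound\\ for incremental Voronoi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, Barba, Iacono and Langerman proved that the graph of a planar Voronoi diagram can be maintained under site insertions with $O(\sqrt n)$ amortized edge insertions and removals. Their theorem covers every \emph{flarb}, an operation on 3-regular plane graphs that also models the clipping of a convex polytope by a halfspace.

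We give a short, self-contained proof of this theorem in full generality, with explicit constants. It rests on the fact that all the vertices created by a flarb lie on one face. We mark a set $M$ of faces, and take as potential $|M|^2$ plus the number of vertices on no marked face, minimized over $M$. One direct construction then replaces the original analysis of how much faces shrink.
\end{abstract}

\section{Introduction}

Suppose that $n$ sites in the plane arrive one at a time, and that we wish to keep the graph of their Voronoi diagram up to date. Each new cell may have $\Omega(n)$ sides, so each insertion may destroy and create $\Omega(n)$ Voronoi vertices. The abstract graph can change much less, because a long path that is destroyed can often be reused in the boundary of the new cell. It is therefore natural to count \emph{links} (edge insertions) and \emph{cuts} (edge removals).

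Aronov et al.~\cite{aronov} studied this measure for sites in convex position that arrive in clockwise order, and proved an amortized bound of $O(\log n)$. Pettie~\cite{pettie} simplified their proof by means of forbidden 0-1 matrices. For arbitrary insertions, Allen, Barba, Iacono and Langerman~\cite{abil} proved an amortized bound of $O(\sqrt n)$. This bound underlies their data structure for sites in convex position, and also that of Arseneva et al.~\cite{arseneva}, which handles general sites in $\tilde O(n^{3/4})$ amortized time. We know of no other proof of it.

\subsection*{Flarbs}

The theorem of~\cite{abil} is purely combinatorial. A \emph{flarb} draws a closed curve around a connected piece of a 3-regular plane graph, erases that piece, and makes the curve the boundary of a new face. Its \emph{cost} is the least number of links and cuts that produce the new graph from the old one. The theorem says that the amortized cost is $O(\sqrt n)$, where $n$ now denotes the number of vertices. A construction in~\cite{abil} shows that this is tight for flarbs.

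The original proof uses as potential the sum of the face sizes, each capped at $\sqrt n$. To show that this potential drops enough, it breaks the curve into sub-curves that avoid the large faces and attaches an auxiliary plane graph to each. It then sorts the shrinking faces into three types, bounds the length of a boundary path of the auxiliary graph, and counts the half-edges lost along each sub-curve.

\subsection*{Results}

We prove the same upper bound without any of these steps. We give a potential $\Phi$, depending only on the current graph and lying between $0$ and $29n$, under which every flarb has amortized cost at most $64\sqrt n+24$. In particular, $N$ flarbs on a graph with $\nu$ vertices cost $O(\nu+N\sqrt{\nu+N})$ in total, as in~\cite{abil}. The proof consists of Lemma~\ref{lem:cost} and Theorem~\ref{thm:main}, and uses neither face sizes nor Euler's formula. We do not revisit the lower bound or the data structure of~\cite{abil}.

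The model, Lemma~\ref{lem:growth}, Observation~\ref{obs:voronoi} and the free sliding of edges come from~\cite{abil}. So does the idea of exempting $O(\sqrt n)$ faces, which there are the large ones. Relinking a whole path at constant cost goes back to~\cite{aronov}, and vertices that avoid all large cells play a role in the algorithm of~\cite{arseneva}. Periodic restarts, which motivate our potential, are a standard tool for dynamic data structures~\cite{overmars}. What we add is a cost bound that holds for an \emph{arbitrary} set of exempt faces, and a potential that exploits this freedom.

\subsection*{Outline}

Imagine marking each face at the moment a flarb creates it. A vertex that lies on no marked face must then belong to the initial graph, and it can be destroyed only once. All other vertices are strung along the marked faces, and such strings can be moved wholesale into the boundary of the next new face (Section~\ref{sec:flarb}). Thus the $i$th flarb costs $O(i)$, apart from charges that add up to $O(n)$, and $N$ flarbs cost $O(n+N^2)$. Erasing the marks after every $\sqrt n$ flarbs gives the bound. In Section~\ref{sec:upper} we avoid even these restarts, by letting the potential choose the best marking.

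\section{The flarb operation}\label{sec:flarb}

In this section we recall the operation and bound its cost in terms of a set of marked faces.

Let $G=(V,E)$ be a 3-regular plane graph; loops and parallel edges are allowed. Each vertex has three \emph{corners}, and it \emph{lies on} the faces that contain them. We regard $G$ as drawn on the sphere, so that either side of a simple closed curve $\curve$ may be designated as its inside. Vertices inside $\curve$ are called \emph{inner}. The curve is \emph{flarbable} if
\begin{enumerate}
\item the inner vertices induce a connected graph,
\item $\curve$ crosses at least one edge and meets no edge twice,
\item $\curve$ avoids the vertices, and
\item $\curve$ meets each face in a connected set.
\end{enumerate}
The edges crossed by $\curve$ are its \emph{fleeq-edges}; each has exactly one inner endpoint. Throughout, $h$ is the number of inner vertices and $k$ is the number of fleeq-edges.

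\begin{definition}
The \emph{flarb} along $\curve$ turns the $k$ crossing points into vertices, turns the $k$ arcs of $\curve$ between them into edges, and erases everything inside $\curve$. We denote the resulting plane graph by $G'=(V',E')$.
\end{definition}

The graph $G'$ is again 3-regular, so
\begin{equation}\label{eq:size}
|V|-|V'|=h-k
\qquad\text{and}\qquad
|E|-|E'|=\tfrac32(h-k).
\end{equation}

\begin{lemma}\label{lem:growth}
We have $|V'|\le |V|+2$.
\end{lemma}

\begin{proof}
By condition~1, at least $h-1$ edges have two inner endpoints. Summing the degrees of the inner vertices gives $3h\ge k+2(h-1)$, that is, $k\le h+2$.
\end{proof}

The link with geometry is the following. As usual, we join the ends of the unbounded Voronoi edges by a cycle at infinity.

\begin{observation}\label{obs:voronoi}
Clipping a simple convex polytope in $\mathbb R^3$ by a plane that separates its vertices, and contains none, performs a flarb on its graph. So does inserting a site into the Voronoi diagram of at least three sites, provided no three sites are collinear and no four are cocircular.
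\end{observation}

\begin{proof}
Let $\curve$ be the boundary of the cross-section. Conditions 2--4 hold by convexity. Condition~1 holds because the vertices on one side of a plane are joined by monotone edge paths to the face farthest from the plane on that side. The Voronoi diagram of $S$ is the projection of the boundary of the polyhedron $\{(x,z): z\ge 2p\cdot x-|p|^2 \text{ for all } p\in S\}$~\cite{es}. A projective map turns this polyhedron into a simple polytope with one extra facet, at infinity, and a new site adds one halfspace.
\end{proof}

\subsubsection*{Modified faces and reappearing edges}

By condition~4, each face of $G$ contains at most one of the $k$ arcs of $\curve$. This has three immediate consequences.
\begin{enumerate}
\item[(F1)] A face borders at most two fleeq-edges, namely those at the ends of its arc.
\item[(F2)] The faces of $G'$ are the inside of $\curve$, called the \emph{new face}, and one \emph{modified face} for each face $f$ of $G$ not enclosed by $\curve$, namely the part of $f$ outside $\curve$.
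\item[(F3)] Suppose that $e,uv,e'$ are consecutive edges along a face $f$, where $u,v$ are inner vertices and $e,e'$ are fleeq-edges. Then the arc in $f$ joins the crossing points of $e$ and $e'$. We say that $uv$ \emph{reappears} as this arc. The arc determines $uv$, which is the next edge inward from $e$ along $f$.
\end{enumerate}

\subsection{The cost of a flarb under a marking}

Let $\cost(G,\curve)$ be the least number of links and cuts that transform $G$ into $G'$. As in~\cite{abil}, it is free to redraw the graph and to create or discard isolated vertices.

Given a set of \emph{marked} faces, call a vertex \emph{bare} if it lies on none of them.

\begin{lemma}\label{lem:cost}
Mark any $m$ faces of $G$, and let $r$ be the number of bare inner vertices. Then
\[
\cost(G,\curve)\le 24r+16m+3\bigl(|E|-|E'|\bigr).
\]
\end{lemma}

\begin{proof}
Call a fleeq-edge \emph{bad} if it borders a marked face or its inner endpoint is bare, and \emph{good} otherwise. By (F1), the number $x$ of bad edges satisfies
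\[
x\le 3r+2m .
\]

Let $u$ be the inner endpoint of a good edge $e_u$. The two corners of $u$ that flank $e_u$ are unmarked. Since $u$ is not bare, its third corner is marked. Hence each of the other two edges at $u$ has one marked side, while its unmarked side shares a corner with $e_u$. In particular, neither of them is good. The set $U$ of inner endpoints of good edges therefore has size $k-x$.

Now let $uv$ be an edge with both ends in $U$; see Figure~\ref{fig:slide}. It has exactly one unmarked side, in a face $f$. By the previous paragraph, applied at $u$ and at $v$, the edges $e_u,uv,e_v$ are consecutive along $f$. So $uv$ reappears, by (F3).

To perform the flarb, cut every edge that has an inner endpoint, except the good edges and the edges with both ends in $U$. Discard the inner vertices not in $U$, which are now isolated. Slide each $u\in U$ along $e_u$ to the curve, and slide each edge within $U$ onto the arc as which it reappears. The result is a plane subgraph of $G'$. Add the missing vertices and link the missing edges.

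Each edge that was cut is either bad or incident to one of the $h-k+x$ discarded vertices. By~\eqref{eq:size}, the number $c$ of cuts thus satisfies
\[
c\le x+3(h-k+x)=4x+2\bigl(|E|-|E'|\bigr).
\]
The number of links is exactly $c-(|E|-|E'|)$. The total is at most $8x+3(|E|-|E'|)$, and the lemma follows.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,1) rectangle (4,1.8);
\node at (2,1.5) {\small marked face};
\draw (0,1)--(4,1);
\draw[very thick] (1,-0.9)--(1,1)--(3,1)--(3,-0.9);
\draw[dashed] (0,0)--(4,0) node[right] {$\curve$};
\fill (1,1) circle (2.5pt) node[below left] {$u$};
\fill (3,1) circle (2.5pt) node[below right] {$v$};
\node[left] at (1,-0.5) {$e_u$};
\node[right] at (3,-0.5) {$e_v$};
\node at (2,0.45) {$f$};
\draw[->] (5,0.5)--(6,0.5);
\begin{scope}[xshift=6.7cm]
\fill[gray!25] (0,0) rectangle (4,1.8);
\node at (2,1.1) {\small new face};
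\draw (0,0)--(4,0);
\draw[very thick] (1,-0.9)--(1,0)--(3,0)--(3,-0.9);
\fill (1,0) circle (2.5pt) node[above] {$u$};
\fill (3,0) circle (2.5pt) node[above] {$v$};
\end{scope}
\end{tikzpicture}
\caption{\small An edge between the inner endpoints of two good edges slides onto $\curve$ at no cost. The inside of $\curve$ is above the dashed line.}
\label{fig:slide}
\end{figure}

\section{The amortized upper bound}\label{sec:upper}

In this section we choose the marking. For a set $M$ of faces of $G$, let $\bare_G(M)$ be the number of vertices that lie on no face of $M$.

\begin{definition}
The \emph{potential} of a 3-regular plane graph $G=(V,E)$ is $\Phi(G)=24\,\psi(G)+3|E|$, where
\[
\psi(G)=\min_M\ \bigl(|M|^2+\bare_G(M)\bigr).
\]
\end{definition}

Taking $M=\emptyset$ shows that $\psi(G)\le|V|$. Hence $0\le\Phi(G)\le 29|V|$.

\subsection{Sequences of flarbs}

\begin{theorem}\label{thm:main}
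For every 3-regular plane graph $G=(V,E)$ and every flarbable curve $\curve$,
\[
\cost(G,\curve)+\Phi(G')-\Phi(G)\le 64\sqrt{|V|}+24 .
\]
\end{theorem}

\begin{proof}
Mark a set $M$ that attains $\psi(G)$, and let $m=|M|$. Then $m^2\le\psi(G)\le|V|$. Let $r$ be the number of bare inner vertices.

In $G'$, mark the new face and the modified faces of the members of $M$. By (F2), this marks at most $m+1$ faces. Every created vertex lies on the new face, and a surviving vertex that lay on a marked face still does. So no vertex becomes bare, while $r$ bare vertices are destroyed. Therefore
\[
\psi(G')\le (m+1)^2+\bare_G(M)-r=\psi(G)+2m+1-r .
\]
Adding $24$ times this inequality to that of Lemma~\ref{lem:cost} gives
\[
\cost(G,\curve)+\Phi(G')-\Phi(G)\le 16m+24(2m+1)=64m+24 . \qedhere
\]
\end{proof}

In~\cite{abil} the bound is expressed in terms of the size after the flarb. To obtain that form, add $64\sqrt{|V|}$ to the potential. It remains $O(|V|)$, and the right-hand side becomes $64\sqrt{|V'|}+24$.

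\begin{corollary}\label{cor:main}
Let $G_0$ be a 3-regular plane graph with $\nu$ vertices. For $i=1,\dots,N$, let $G_i$ arise from $G_{i-1}$ by a flarb along $\curve_i$, and let $V_i$ be the vertex set of $G_i$. Then
\[
\sum_{i=1}^N\cost(G_{i-1},\curve_i)
\le 29\nu+\sum_{i=0}^{N-1}\Bigl(64\sqrt{|V_i|}+24\Bigr)
=O\bigl(\nu+N\sqrt{\nu+N}\bigr).
\]
\end{corollary}

\begin{proof}
Sum Theorem~\ref{thm:main} over the sequence, using $\Phi(G_0)\le29\nu$ and $\Phi(G_N)\ge0$. By Lemma~\ref{lem:growth}, $|V_i|\le\nu+2N$.
\end{proof}

By Observation~\ref{obs:voronoi}, inserting $n$ sites in general position into a Voronoi diagram, in any order, takes $O(n^{3/2})$ links and cuts in total. This completes the proof of the amortized bound.

\subsection{The capped potential}

Nothing above depends on this subsection. We include it to show that Lemma~\ref{lem:cost} also gives the one-step inequality for the particular potential of~\cite{abil}. That potential is a large constant times
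\[
\sigma(G)=\sum_f\min\bigl\{\lceil\sqrt{|V|}\,\rceil,\ |f|\bigr\},
\]
where $|f|$ is the number of edges of the face $f$, or equivalently its number of corners. Here we take the graph to be 3-connected, as the graphs produced by flarbs are in the definition of~\cite{abil}.

\begin{proposition}
If $G$ is 3-connected, then
\[
\cost(G,\curve)+24\bigl(\sigma(G')-\sigma(G)\bigr)\le O\bigl(\sqrt{|V'|}\bigr).
\]
\end{proposition}

\begin{proof}
Let $t=\lceil\sqrt{|V|}\,\rceil$ and mark the faces with at least $t$ edges. Face sizes sum to $3|V|$, so $m\le3\sqrt{|V|}$ faces are marked. By Lemma~\ref{lem:growth}, the cap for $G'$ is at most $t+1$. Hence the marked faces and the new face together raise $\sigma$ by at most $m+t+1$.

The unmarked faces gain at most $2k$ corners and lose all their corners at inner vertices. Since the dual of $G$ is simple and planar, at most $3m$ edges have two marked sides. So at most $6m$ vertices have more than one marked corner. The inner vertices, $r$ of which are bare, thus have at least $2h+r-12m$ unmarked corners. With $d=h-k=|V|-|V'|$, we get
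\[
\sigma(G')-\sigma(G)\le t+1+13m-r-2d .
\]
Lemma~\ref{lem:cost} gives $\cost(G,\curve)\le24r+16m+\frac92d$, and $d\ge-2$. The left-hand side of the proposition is therefore at most $K\sqrt{|V|}-|d|$ for an absolute constant $K$. Finally, $\sqrt{|V|}\le\sqrt{|V'|}+\sqrt{|d|}$ and $K\sqrt{|d|}-|d|\le K^2/4$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{abil}
S.~R. Allen, L.~Barba, J.~Iacono, and S.~Langerman.
Incremental Voronoi diagrams.
\emph{Discrete \& Computational Geometry}, 58(4):822--848, 2017.
Our comparisons refer to arXiv:1603.08485.

\bibitem{aronov}
B.~Aronov, P.~Bose, E.~D. Demaine, J.~Gudmundsson, J.~Iacono, S.~Langerman, and M.~Smid.
Data structures for halfplane proximity queries and incremental Voronoi diagrams.
In \emph{Proc.\ LATIN}, 2006. Full version: arXiv:cs/0512091.

\bibitem{arseneva}
E.~Arseneva, J.~Iacono, G.~Koumoutsos, S.~Langerman, and B.~Zolotov.
Sublinear explicit incremental planar Voronoi diagrams.
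arXiv:2007.01686, 2020.

\bibitem{es}
H.~Edelsbrunner and R.~Seidel.
Voronoi diagrams and arrangements.
\emph{Discrete \& Computational Geometry}, 1:25--44, 1986.

\bibitem{overmars}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
Lecture Notes in Computer Science 156, Springer, 1983.

\bibitem{pettie}
S.~Pettie.
Applications of forbidden 0-1 matrices to search tree and path compression-based data structures.
In \emph{Proc.\ SODA}, pages 1457--1467, 2010.

\end{thebibliography}

\end{document}
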